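\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qed}{\hfill{$\Box$}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Az}{\mathrm{Az}}
\newcommand{\sq}[1]{\framebox(20,20){\scriptsize #1}}
\newcommand{\rows}[1]{$\vcenter{\offinterlineskip\halign{\hfil##\hfil\cr#1\crcr}}$}

\begin{document}

\centerline{\Large\bf The Aztec Diamond Theorem by Taking Complements}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
If every domino has weight $1/\sqrt2$, then complementary subsets of a
2-by-2 square have the same total weight of tilings. From this identity we
obtain a short, self-contained proof of the Aztec diamond theorem.

\medskip
\noindent{\em MSC2020:} 05A15, 05B45

\smallskip
\noindent{\em Keywords:} Aztec diamond, domino tilings, complementation
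\end{abstract}

\section{Introduction}

For $n\ge0$, the {\em Aztec diamond} $\Az(n)$ consists of the unit lattice
squares lying in $|x|+|y|\le n+1$; in particular, $\Az(0)$ is empty. We
regard a {\em region} as a finite set of unit lattice squares. A {\em domino}
is a pair of squares with a common side, and a {\em tiling} of a region is a
partition of it into dominoes. The Aztec diamond theorem states that
$\Az(n)$ has $2^{n(n+1)/2}$ tilings. It is due to Elkies, Kuperberg, Larsen
and Propp \cite{EKLP}, whose four proofs include one by alternating sign
matrices and one by domino shuffling. Ciucu \cite{Ciucu1,Ciucu2} extended the
passage from order $n$ to order $n-1$ to a complementation theorem for graphs
built from 4-cycles, and Propp \cite{Propp} carried it out with arbitrary
weights by a graph transformation called urban renewal. Kuo \cite{Kuo} found
a quadratic recurrence by superimposing tilings. Brualdi and Kirkland
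\cite{BK} and Eu and Fu \cite{EF} reduced the count to determinants of
Schr\"oder numbers. Bosio and van Leeuwen \cite{BL} used a determinant of
Delannoy numbers, and also gave a bijection. The simplest earlier proof known
to us is that of Fendler and Grieser \cite{FG}, who associate fields of arrows
with tilings and then reverse the arrows. In this note we pass from order $n$
to order $n-1$ by means of a single identity for the 2-by-2 square. The
underlying correspondence is that of shuffling and arrow reversal, but the
identity makes it unnecessary to describe the configurations that correspond
or to count the tilings belonging to each. A detailed comparison follows the
proof.

Let $t(R)$ be the number of tilings of a region $R$, so that
$t(\emptyset)=1$, and define the {\em weight} of $R$ by
\[
w(R):=2^{-|R|/4}\,t(R).
\]
In other words, we count tilings with a factor $1/\sqrt2$ for each domino. If
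$B$ is a 2-by-2 square, then
\begin{equation}\label{eqn:local}
w(S)=w(B\setminus S)\qquad\text{for every } S\subseteq B.
\end{equation}
Indeed, both sides equal $1$ if $S$ is $\emptyset$ or $B$, both equal
$1/\sqrt2$ if $S$ is a domino, and both vanish otherwise. In the next section
we deduce from (\ref{eqn:local}) that every Aztec diamond has weight $1$.

\section{Proof of the Aztec diamond theorem}

We begin with the familiar view of the diamond turned through $45^\circ$, in
which its squares become the edges of an $n$-by-$n$ board.

\begin{pro}\label{pro:blocks}
For $n\ge1$, the region $\Az(n)$ has $2n(n+1)$ squares, and it contains 2-by-2
squares $B_1,\dots,B_m$, called {\em blocks}, with the following two
properties.
\begin{enumerate}
\item[{\rm(B1)}] Every domino in $\Az(n)$ lies in exactly one block.
\item[{\rm(B2)}] Every square of $\Az(n-1)$ lies in exactly two blocks, and
every other square of $\Az(n)$ lies in exactly one.
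\end{enumerate}
\end{pro}

\noindent{\em Proof:} The map $(x,y)\mapsto\frac12(n+x+y,\,n-x+y)$ carries the
centers of the unit squares bijectively onto the midpoints of the edges of the
grid $\ZZ\times\ZZ$. Identify each square with its edge. Then a domino is a
pair of edges meeting at a right angle. The square with center $(x,y)$ belongs
to $\Az(n)$ if and only if $|x|+|y|\le n$, that is, $|x+y|\le n$ and
$|y-x|\le n$. Hence $\Az(n)$ becomes the set of all $2n(n+1)$ edges of the
board $[0,n]\times[0,n]$, and $\Az(n-1)$ becomes the set of its interior
edges. The four sides of each cell of the board correspond to a 2-by-2 square;
take these as the blocks. Now (B1) says that two edges of the board meeting at
a right angle are sides of exactly one cell, and (B2) says that an interior
edge borders two cells and a boundary edge borders one. \qed

\bigskip
A {\em splitting} of a region $R\subseteq\Az(n)$ is an $m$-tuple
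$(S_1,\dots,S_m)$ of pairwise disjoint sets $S_i\subseteq B_i$ whose union is
$R$. The sets $S_i$ may be empty, and they are not required to have tilings.

\begin{pro}\label{pro:invariance}
For $n\ge1$, we have $w(\Az(n))=w(\Az(n-1))$.
\end{pro}

\noindent{\em Proof:} Let $R\subseteq\Az(n)$. By (B1), we can sort the
dominoes of a tiling of $R$ according to the blocks that contain them. Thus a
tiling of $R$ is the same as a splitting $(S_1,\dots,S_m)$ of $R$ together
with a tiling of each $S_i$. Since $|R|=|S_1|+\cdots+|S_m|$, it follows that
\begin{equation}\label{eqn:sum}
w(R)=\sum w(S_1)\cdots w(S_m),
\end{equation}
where the sum is over all splittings of $R$.

Consider the involution
\[
(S_1,\dots,S_m)\longmapsto(B_1\setminus S_1,\dots,B_m\setminus S_m)
\]
on all $m$-tuples of sets $S_i\subseteq B_i$. By (B2), a square covered $k$
times by the first tuple is covered by the second $2-k$ times if it lies in
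$\Az(n-1)$, and $1-k$ times if it lies in $\Az(n)\setminus\Az(n-1)$. So the
first tuple is a splitting of $\Az(n)$ if and only if the second is a
splitting of $\Az(n-1)$. By (\ref{eqn:local}), the sums (\ref{eqn:sum}) for
these two regions agree term by term. \qed

\bigskip
For example, the left of Figure \ref{fig:split} lists the blocks that contain
each square of $\Az(3)$. In the middle is a splitting of $\Az(3)$, with the
squares of $S_i$ marked $i$, and on the right is the complementary splitting
of $\Az(2)$. Each square has moved to its other block, or has dropped out if
it has no other block. Both splittings contribute $1/4$ to their sums.

\begin{figure}[ht]
\begin{center}
\rows{\sq{1}\sq{1}\cr
\sq{2}\sq{1,2}\sq{1,3}\sq{3}\cr
\sq{4}\sq{2,4}\sq{2,5}\sq{3,5}\sq{3,6}\sq{6}\cr
\sq{4}\sq{4,7}\sq{5,7}\sq{5,8}\sq{6,8}\sq{6}\cr
\sq{7}\sq{7,9}\sq{8,9}\sq{8}\cr
\sq{9}\sq{9}}
\quad
\rows{\sq{1}\sq{1}\cr
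\sq{2}\sq{2}\sq{3}\sq{3}\cr
\sq{4}\sq{2}\sq{2}\sq{3}\sq{3}\sq{6}\cr
\sq{4}\sq{7}\sq{7}\sq{8}\sq{8}\sq{6}\cr
\sq{7}\sq{7}\sq{8}\sq{8}\cr
\sq{9}\sq{9}}
\quad
\rows{\sq{1}\sq{1}\cr
\sq{4}\sq{5}\sq{5}\sq{6}\cr
\sq{4}\sq{5}\sq{5}\sq{6}\cr
\sq{9}\sq{9}}
\end{center}
\caption{\small the nine blocks of $\Az(3)$, a splitting, and its complement}
\label{fig:split}
\end{figure}

Proposition \ref{pro:invariance} gives $w(\Az(n))=w(\emptyset)=1$, that is,
$t(\Az(n))=2^{|\Az(n)|/4}$. As $|\Az(n)|=2n(n+1)$, the theorem is proved.

\begin{thm}\label{thm:aztec}{\rm\bf (Aztec diamond theorem)}
For every $n\ge0$, the region $\Az(n)$ has exactly $2^{n(n+1)/2}$ domino
tilings.
\end{thm}

\medskip
\noindent{\bf Remark:} The blocks are Ciucu's cells, and the idea of sorting
tilings by their behavior on the cells goes back to \cite{EKLP,Ciucu1}. If we
draw in each square an arrow pointing away from the center of the block to
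which it is assigned, then the splittings of $\Az(n)$ that contribute to
(\ref{eqn:sum}) become the outward arrow fields of \cite{FG}, and taking
complements becomes arrow reversal. The proof in \cite{FG}, like the first
proof in \cite{EKLP}, rests on three facts about these fields.
\begin{enumerate}
\item[(i)] The field of a tiling shows one of six local patterns at each
interior node.
\item[(ii)] For either diamond, each such field with the proper boundary
arrows comes from exactly $2^r$ tilings, where $r$ is its number of repelling
nodes.
\item[(iii)] Repelling and attracting nodes alternate along each diagonal, so
that their numbers differ by $n$.
\end{enumerate}
Our simplification is to sum over all splittings, with a weight that makes
(\ref{eqn:local}) hold for all subsets. Then (i) is not needed, because a
splitting with a forbidden pattern and its complement both contribute $0$. The
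geometric reconstruction in (ii) gives way to the product rule
(\ref{eqn:sum}). Step (iii) disappears, because corresponding terms are
already equal. The identity (\ref{eqn:local}) is also the local fact behind
the urban renewal of Kuperberg and Propp, and $1/\sqrt2$ is a fixed point of
the rule for changing weights in \cite{Propp}. Using the identity directly
avoids the vertex splitting, subgraph replacement and removal of forced edges
required by that method.

\bigskip
A change of weight gives the following refinement, also due to Elkies {\em et
al.} \cite{EKLP}. Let $v(T)$ be the number of vertical dominoes in a tiling
$T$, and put $t_z(R):=\sum_T z^{v(T)}$, summed over the tilings of $R$.

\begin{pro}
For $n\ge0$, we have $t_z(\Az(n))=(1+z^2)^{n(n+1)/2}$.
\end{pro}

\noindent{\em Proof:} Both sides are polynomials in $z$, so we may assume
$z>0$. Redefine the weight as $w(R):=(1+z^2)^{-|R|/4}\,t_z(R)$. Then
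(\ref{eqn:local}) still holds, since $t_z(B)=1+z^2$ and the complement of a
domino in $B$ is a parallel domino. So does (\ref{eqn:sum}), since $v(T)$ is
additive over the blocks. The proof of Proposition \ref{pro:invariance}
therefore applies unchanged, and $w(\Az(n))=1$. \qed

\bigskip
Comparing coefficients, we obtain the distribution of the vertical dominoes.

\begin{cor}
Every tiling of $\Az(n)$ has an even number of vertical dominoes, and exactly
$\binom{n(n+1)/2}{k}$ tilings have $2k$ of them.
\end{cor}

\begin{thebibliography}{9}

\bibitem{BL} F. Bosio and M. A. A. van Leeuwen, A bijection proving the Aztec
diamond theorem by combing lattice paths, {\em Electron. J. Combin.} 20(4)
(2013), P24.

\bibitem{BK} R. A. Brualdi and S. Kirkland, Aztec diamonds and digraphs, and
Hankel determinants of Schr\"oder numbers, {\em J. Combin. Theory Ser. B} 94
(2005), 334--351.

\bibitem{Ciucu1} M. Ciucu, Perfect matchings of cellular graphs, {\em J.
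Algebraic Combin.} 5 (1996), 87--103.

\bibitem{Ciucu2} M. Ciucu, A complementation theorem for perfect matchings of
graphs having a cellular completion, {\em J. Combin. Theory Ser. A} 81 (1998),
34--68.

\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp,
Alternating-sign matrices and domino tilings (Parts I and II), {\em J.
Algebraic Combin.} 1 (1992), 111--132 and 219--234.

\bibitem{EF} S.-P. Eu and T.-S. Fu, A simple proof of the Aztec diamond
theorem, {\em Electron. J. Combin.} 12 (2005), R18.

\bibitem{FG} M. Fendler and D. Grieser, A new simple proof of the Aztec
diamond theorem, arXiv:1410.5590 (2014).

\bibitem{Kuo} E. H. Kuo, Applications of graphical condensation for
enumerating matchings and tilings, {\em Theoret. Comput. Sci.} 319 (2004),
29--57.

\bibitem{Propp} J. Propp, Generalized domino-shuffling, {\em Theoret. Comput.
Sci.} 303 (2003), 267--301.

\end{thebibliography}

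\end{document}
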